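\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label=(\arabic*)}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ext}{ext}

\title{Expansion for regions and faces of hyperplane arrangements}
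\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\subsection*{Abstract}
The regions of a real hyperplane arrangement form a graph, in which two regions are adjacent when they share a facet. Zaslavsky counted the vertices of this graph in 1975, but its connectivity is much less well understood. We prove that for every simple arrangement of $n$ hyperplanes, in any dimension, the graph has edge expansion at least $1/(4n+4)$. This is optimal up to a constant factor. It follows that the nearest-neighbor random walk on the regions mixes in time polynomial in both $n$ and the dimension. We also obtain expansion bounds for the face poset and for cubical zonotopes, and a $d$-dimensional isoperimetric inequality for arrangements in general position. The main step is a comparison theorem for arbitrary ample sets of sign vectors: a cut with $b$ edges yields a separator with at most $2b$ elements in the complex of shattered sets. Polynomial expansion fails for some arrangements that are not simple, but we show that it holds for the Shi and Catalan arrangements.

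\tableofcontents

\section{Introduction}\label{sec_intro}

Finitely many affine hyperplanes in $\R^d$ form a \emph{hyperplane arrangement}. They cut space into regions and lower-dimensional faces, and a large literature is devoted to counting these pieces; see for instance \cite{Zas75,Ath96,PS00,Sta07,Lev20,Ber25}. This paper concerns how well the pieces are connected to one another. Our main result says that a simple arrangement has no bottlenecks, whatever its dimension. We first fix some terminology.

\subsection{Hyperplane arrangements}

Write $[n]=\{1,\dots,n\}$. Let $\cA$ consist of distinct hyperplanes $H_i=\{\alpha_i=0\}$ for $i\in[n]$, where $n\ge1$ and each $\alpha_i$ is an affine function on $\R^d$. We call the linear part of $\alpha_i$ the \emph{normal} of $H_i$. A \emph{region} is a component of $\R^d\smallsetminus\bigcup_iH_i$.

The arrangement is \emph{simple} if hyperplanes that have a common point always have linearly independent normals. It is in \emph{general position} if, in addition, $n\ge d$ and any $d$ normals are independent. Any arrangement becomes simple after a generic translation of its hyperplanes. For example, the generic deformations of the braid arrangement \cite{PS00} and the generic bigraphical arrangements \cite{HP16} are simple, although they are far from general position.

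Two important families are not simple. The \emph{Shi arrangement} and the \emph{Catalan arrangement} in $\R^\ell$ consist respectively of the hyperplanes
\[
x_i-x_j\in\{0,1\}\qquad\text{and}\qquad x_i-x_j\in\{-1,0,1\},\qquad 1\le i<j\le \ell .
\]

\subsection{Faces}

A \emph{face} is a nonempty set obtained by prescribing the sign ($+$, $0$ or $-$) of every $\alpha_i$. A \emph{facet} is a face of dimension $d-1$. Ordering the faces by inclusion of closures gives the \emph{face poset}. Its top two ranks define the \emph{graph of regions} $G(\cA)$, also called the chamber graph. The vertices are the regions, and each facet is an edge joining the two regions beside it.

Athanasiadis \cite{Ath96} counted the faces of the Shi and Catalan arrangements in 1996. Levear \cite{Lev20} explained these counts bijectively, and Bernardi \cite{Ber25} extended the bijections to a large class of arrangements. Levear closes by asking about the structure of the faces beyond their number, and points to the random walks of Bidigare, Hanlon and Rockmore \cite{BHR99} and Brown and Diaconis \cite{BD98}. Those walks have explicit eigenvalues, but they make long jumps and their stationary distributions are usually not uniform. The most elementary walk crosses one facet at a time and can be made to converge to the uniform distribution. Its speed is governed by the following quantity.

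For a set $S$ of vertices in a graph $G$ with $N\geq2$ vertices, let $\partial S$ be the set of edges with exactly one endpoint in $S$. The \emph{edge expansion} of $G$ is
\[
h(G):=\min_{0<|S|\le N/2}\frac{|\partial S|}{|S|}.
\]
The number of regions can be exponential in the size of the arrangement. The natural question is therefore whether $h(G(\cA))$ is bounded below by an inverse polynomial in $n$ and $d$. Some hypothesis is needed.

\begin{example}\label{ex_bottleneck}
In $\R^{k+2}$, take the hyperplane $x_1=x_2$ together with $x_1=x_j$ and $x_2=x_j$ for $3\le j\le k+2$. Half of the regions satisfy $x_1<x_2$. There are $3^k$ of them, since each $x_j$ lies below, between or above $x_1$ and $x_2$. The hyperplane $x_1=x_2$ contains only $2^k$ facets. Hence $h(G(\cA))\le(2/3)^k$.
\end{example}

For arrangements in general position, Wu and Santhanam \cite{WS19} used the walk on $G(\cA)$ to sample the labelings of a point set by half-spaces. Edge-isoperimetric inequalities for $G(\cA)$ are the subject of a recent paper of Marc \cite{Mar26}. These are the closest earlier works known to us. As far as we know, no lower bound on $h(G(\cA))$ that is inverse polynomial in both $n$ and $d$ was available, even in general position.

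\subsection{Main results}

We prove three theorems. The first answers the question for all simple arrangements, with a bound that does not involve the dimension.

\begin{theorem}\label{thm_main}
Let $\cA$ be a simple arrangement of $n$ hyperplanes in $\R^d$ with $N$ regions. Every set $S$ of regions satisfies
\[
|\partial S|\ \ge\ \frac{1}{2n+2}\cdot\frac{|S|\,(N-|S|)}{N}.
\]
In particular, $h(G(\cA))\ge 1/(4n+4)$.
\end{theorem}

The order $1/n$ cannot be improved in any dimension. Take the coordinate hyperplanes $x_2=0,\dots,x_d=0$ and $n-d+1$ translates of $x_1=0$. The graph of regions is the product of a cube and a path, and its expansion is at most $2/(n-d+1)$.

In Section~\ref{sec_corollaries} we deduce the following.
\begin{itemize}
\item The Hasse diagram of the face poset of a simple arrangement has expansion at least $1/(8n+4)$.
\item The walk that crosses one facet at a time mixes in polynomial time.
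\item In general position, any set $S$ of at most half of the regions satisfies $|\partial S|\ge |S|^{1-1/d}/(14d^3)$.
\item The graph of a cubical zonotope with $n$ generators has expansion at least $1/(4n^2)$.
\end{itemize}

Our second result, Theorem~\ref{thm_separator}, is the source of the first and is purely combinatorial. The regions of a simple arrangement are equinumerous with the independent sets of its normals. The independent sets form an expander, by work of Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV24}. However, the usual bijections between the two families do not preserve adjacency. We use linear algebra in place of a bijection, and transfer any cut from the regions to the independent sets with the loss of only a factor $2$. The argument applies to every ample set of sign vectors, so it also covers maximum classes in the sense of Vapnik--Chervonenkis theory.

The third result returns to the arrangements of \cite{Lev20}. Its proof is a separate comparison with random walks on convex bodies, and we have not tried to optimize the exponent.

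\begin{theorem}\label{thm_shi}
Let $\cA$ be the Shi arrangement or the Catalan arrangement in $\R^\ell$, where $\ell\ge2$. Then $h(G(\cA))\ge 1/(24\,\ell^{12})$.
\end{theorem}

\section{From cuts to separators}\label{sec_statements}

Here we state the comparison theorem and show how it leads to Theorem~\ref{thm_main}. The remaining proofs are given in Sections~\ref{sec_proof_separator} and~\ref{sec_proof_matroid}.

\subsection{Ample sets}

Let $T\subset\{0,1\}^n$ be nonempty. We regard $T$ as a graph, in which two vectors are joined by an \emph{edge of direction $i$} if they differ in coordinate $i$ only. A set $I\subset[n]$ is \emph{shattered} by $T$ if the projection $T\to\{0,1\}^I$ is onto. The shattered sets form a simplicial complex $\Delta=\Delta(T)$, which includes the empty set. One always has $|T|\le|\Delta|$; see the proof of Lemma~\ref{lem_basis}.

\begin{definition}
The set $T$ is \emph{ample} if $|T|=|\Delta(T)|$.
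\end{definition}

Ample sets were introduced by Lawrence \cite{Law83} under the name of lopsided sets; see also \cite{BCDK06}. The \emph{Hasse diagram} of $\Delta$ is the graph joining $I$ to $I\cup\{i\}$ whenever $i\notin I$ and both sets lie in $\Delta$. A family $\cU\subset\Delta$ is an \emph{upper set} if $I\in\cU$ and $I\subset J\in\Delta$ imply $J\in\cU$.

\subsection{Result for ample sets}

\begin{theorem}\label{thm_separator}
Let $T$ be ample and let $S\subset T$. There are upper sets $\cU,\cU'\subset\Delta(T)$ with the following two properties.
\begin{enumerate}
\item $\big||\cU|-|S|\big|+\big||\cU'|-|T\smallsetminus S|\big|\le2|\partial S|$.
\item At most $2|\partial S|$ members of $\Delta(T)$ lie in both or in neither of $\cU$ and $\cU'$.
\end{enumerate}
\end{theorem}

No edge of the Hasse diagram joins $\cU\smallsetminus\cU'$ to $\cU'\smallsetminus\cU$, since its upper endpoint would lie in both families. The exceptional members in (2) therefore form a separator.

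\begin{example}
Let $T$ be a path with $n$ edges, all of different directions. Then $\Delta$ consists of $\varnothing$ and the $n$ singletons, so its Hasse diagram is a star. Let $S$ consist of the first $s$ vertices of the path, where $1\le s\le n$. Then $|\partial S|=1$. We may take any $s$ singletons for $\cU$ and the other singletons for $\cU'$. The separator is $\{\varnothing\}$.
\end{example}

When $\Delta$ is a matroid, small separators can only cut off small sets. This gives the following.

\begin{theorem}\label{thm_matroid}
Let $T\subset\{0,1\}^n$ be ample, and suppose that $\Delta(T)$ is the family of independent sets of a matroid. Then every $S\subset T$ satisfies
\[
|\partial S|\ \ge\ \frac1{2n+2}\cdot\frac{|S|\,|T\smallsetminus S|}{|T|}.
\]
\end{theorem}

\begin{remark}
A \emph{maximum class} of dimension $d$ is a set $T$ that shatters no $(d+1)$-set and has $\sum_{k\le d}\binom nk$ elements. It is ample, and $\Delta(T)$ is a uniform matroid. Hence its graph, known as the one-inclusion graph, has expansion at least $1/(4n+4)$. This includes arrangements of pseudohyperplanes in general position \cite{GW94}.
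\end{remark}

\subsection{Result for simple arrangements}

Encode a region by the vector in $\{0,1\}^n$ whose $i$th entry is $1$ when $\alpha_i$ is positive on it. Let $T(\cA)$ be the set of these vectors. Two regions share a facet exactly when a single hyperplane separates them, so the graph $T(\cA)$ is $G(\cA)$. Theorem~\ref{thm_main} now follows from Theorem~\ref{thm_matroid} and the next standard fact.

\begin{lemma}\label{lem_simple}
If $\cA$ is simple, then $T(\cA)$ is ample, and its shattered sets are the sets of hyperplanes with linearly independent normals.
\end{lemma}

\begin{proof}
If the normals indexed by $I$ are independent, then $x\mapsto(\alpha_i(x))_{i\in I}$ is onto, so $I$ is shattered. If they are dependent, then some nontrivial combination $\sum_{i\in I}c_i\alpha_i$ is constant. The nonzero terms $c_i\alpha_i$ then cannot be all positive at one point and all negative at another, so $I$ is not shattered.

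Zaslavsky's theorem \cite{Zas75} says that the number of regions is the sum of the absolute values of the M\"obius function over the intersection poset. For a simple arrangement this poset is the poset of independent sets. Its lower intervals are Boolean, so every term equals $1$.
\end{proof}

\section{Proof that a cut yields a separator}\label{sec_proof_separator}

This section proves Theorem~\ref{thm_separator}. We fix an ample set $T$ with complex $\Delta$, a subset $S$, and its complement $S'=T\smallsetminus S$.

The proof has four steps. We attach to $S$ and $S'$ two ideals in a graded algebra whose monomial basis is indexed by $\Delta$. We show that the two ideals are nearly complementary. We show that each is nearly invariant under changing the signs of the variables. Finally, we replace each by a nearby monomial ideal. The errors made along the way are controlled by three nonnegative integers whose sum is exactly $|\partial S|$.

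\subsection{The graded algebra}

Let $V$ be the algebra of real functions on $T$. Write $x_i\in V$ for the $i$th coordinate, and put $x_I=\prod_{i\in I}x_i$. For arrangements, the $x_i$ are the Heaviside functions of Varchenko and Gelfand \cite{VG87}. The following lemma is well known; compare \cite{ARS02}.

\begin{lemma}\label{lem_basis}
\leavevmode
\begin{enumerate}
\item Every $x_J$ is a linear combination of the $x_I$ with $I\in\Delta$ and $I\subset J$.
\item The $x_I$ with $I\in\Delta$ form a basis of $V$.
\item A function is constant on each edge of direction $i$ if and only if it lies in the span of the $x_I$ with $I\in\Delta$ and $i\notin I$.
\item The number of edges of direction $i$ is the number of $I\in\Delta$ containing $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $J\notin\Delta$, then $T$ misses some pattern on $J$. Hence a product $\prod_{i\in J}y_i$, with each $y_i\in\{x_i,1-x_i\}$, vanishes on $T$. Expanding it expresses $x_J$ through the $x_I$ with $I\subsetneq J$, and (1) follows by induction. The $x_J$ span $V$, so (1) gives $|T|\le|\Delta|$. Since $T$ is ample, (2) follows.

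A function is constant on the edges of direction $i$ exactly when it is a function of the other coordinates. Thus (3) follows from (1). The codimension of this space of functions is the number of edges of direction $i$, which gives (4).
\end{proof}

Let $V_k$ be the span of the $x_I$ with $I\in\Delta$ and $|I|\le k$, and let $V_{-1}=0$. By Lemma~\ref{lem_basis}(1), $V_k$ consists of all polynomial functions of degree at most $k$. Form the graded algebra
\[
A:=\bigoplus_{k\ge0}A_k,\qquad A_k:=V_k/V_{k-1}.
\]
It has the basis $(x_I)_{I\in\Delta}$. In $A$, the product $x_i\cdot x_I$ equals $x_{I\cup\{i\}}$ if $i\notin I$ and $I\cup\{i\}\in\Delta$, and it is zero otherwise. In particular, the ideals of $A$ that are spanned by monomials correspond to the upper sets of $\Delta$.

For a subspace $W\subset V$, let $\gr W\subset A$ be the graded subspace whose part of degree $k$ is the image of $W\cap V_k$. It is spanned by the top-degree parts of the elements of $W$, and $\dim\gr W=\dim W$. For a graded subspace $B\subset A$, put
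\[
\deg B:=\sum_k k\dim B_k .
\]
By Lemma~\ref{lem_basis}(4), $\deg A$ is the number of edges of $T$.

Let $W_S$ be the space of functions vanishing outside $S$, and define
\[
\fa:=\gr W_S,\qquad \fb:=\gr W_{S'}.
\]
Since $W_S$ and $W_{S'}$ are ideals of $V$, these are graded ideals of $A$. Their dimensions are $|S|$ and $|S'|$.

Let $m_i(S)$ be the number of edges of direction $i$ with at least one endpoint in $S$. Define
\begin{align*}
\eta&:=\sum_im_i(S)-\deg\fa,\\
\eta'&:=\sum_im_i(S')-\deg\fb,\\
\delta&:=\deg\fa+\deg\fb-\deg A .
\end{align*}
The sum $\sum_i(m_i(S)+m_i(S'))$ counts the edges of $\partial S$ twice and all other edges once. Therefore
\begin{equation}\label{eq_budget}
\eta+\eta'+\delta=|\partial S|.
\end{equation}

\subsection{The two ideals are nearly complementary}

\begin{lemma}\label{lem_complement}
We have $\dim(\fa\cap\fb)=\codim(\fa+\fb)\le\delta$, where the codimension is taken in $A$.
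\end{lemma}

\begin{proof}
The equality holds because $\dim\fa+\dim\fb=\dim A$. For $k\ge0$, let $\delta_k$ be the codimension of $(W_S\cap V_k)\oplus(W_{S'}\cap V_k)$ in $V_k$. Every subspace $W\subset V$ satisfies
\[
\deg\gr W=\sum_{k\ge0}\big(\dim W-\dim(W\cap V_k)\big).
\]
Applying this to $W_S$, $W_{S'}$ and $V$ gives $\delta=\sum_k\delta_k$. The image of $(W_S\cap V_k)\oplus(W_{S'}\cap V_k)$ in $A_k$ is $\fa_k+\fb_k$. Hence $\fa_k+\fb_k$ has codimension at most $\delta_k$ in $A_k$. Now sum over $k$.
\end{proof}

\subsection{The ideals are nearly invariant}

For $J\subset[n]$, let $g_J$ be the algebra automorphism of $A$ given by
\[
g_J(x_I)=(-1)^{|I\cap J|}x_I .
\]
These automorphisms form a group of $2^n$ elements, counted with repetition if some $x_i$ vanishes in $A$. For subspaces $U,W\subset A$, put
\[
\dist(U,W):=\dim U+\dim W-2\dim(U\cap W).
\]
The next lemma is the key point. Its bound does not grow with the size of $J$.

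\begin{lemma}\label{lem_invariant}
For every $J\subset[n]$ we have $\dist(\fa,g_J\fa)\le2\eta$. In particular, $\eta\ge0$.
\end{lemma}

\begin{proof}
Each $I\in\Delta$ defines a linear form on $\fa$, namely the coefficient of $x_I$. For a family $\mathcal P\subset\Delta$, the forms indexed by $\mathcal P$ span a space of dimension
\begin{equation}\label{eq_rank}
\dim\fa-\dim\big(\fa\cap\operatorname{span}\{x_I: I\notin\mathcal P\}\big).
\end{equation}
Call $\cC\subset\Delta$ a \emph{coordinate basis} if its forms are a basis of the dual of $\fa$. Let $c_i(\cC)$ be the number of members of $\cC$ that contain $i$. We claim that every coordinate basis satisfies
\begin{equation}\label{eq_marginals}
\sum_{i=1}^n c_i(\cC)=\deg\fa,\qquad\text{and}\qquad c_i(\cC)\le m_i(S)\quad\text{for all }i.
\end{equation}

Since $\fa$ is graded, $\cC$ has exactly $\dim\fa_k$ members of size $k$. This proves the equality.

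For the inequality, consider the functions in $W_S$ that are constant on each edge of direction $i$. These edges are pairwise disjoint, and each one that meets $S$ imposes one condition. So the functions in question form a space of dimension $|S|-m_i(S)$. By Lemma~\ref{lem_basis}(3), their top-degree parts involve only monomials $x_I$ with $i\notin I$. Hence
\[
\dim\big(\fa\cap\operatorname{span}\{x_I:i\notin I\}\big)\ge|S|-m_i(S).
\]
Now \eqref{eq_rank}, applied to $\mathcal P=\{I\in\Delta:i\in I\}$, gives $c_i(\cC)\le m_i(S)$.

It follows from \eqref{eq_marginals} that any two coordinate bases $\cC^+,\cC^-$ satisfy
\begin{equation}\label{eq_width}
\sum_{i\in J}\big(c_i(\cC^+)-c_i(\cC^-)\big)
\le\sum_{i\in J}\big(m_i(S)-c_i(\cC^-)\big)
\le\sum_{i=1}^n\big(m_i(S)-c_i(\cC^-)\big)=\eta .
\end{equation}

For $k\ge0$, let $A^{\le k}$ and $A^{>k}$ be spanned by the $x_I$ with $|I\cap J|\le k$ and $|I\cap J|>k$, respectively. Choose $\cC^+$ greedily, scanning $\Delta$ in decreasing order of $|I\cap J|$. Choose $\cC^-$ greedily, scanning in increasing order. By \eqref{eq_rank}, for every $k$,
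\begin{align*}
\#\{I\in\cC^+:|I\cap J|>k\}&=\dim\fa-\dim(\fa\cap A^{\le k}),\\
\#\{I\in\cC^-:|I\cap J|>k\}&=\dim(\fa\cap A^{>k}).
\end{align*}
The difference of these two numbers is the codimension in $\fa$ of
\[
\fa^{(k)}:=(\fa\cap A^{\le k})\oplus(\fa\cap A^{>k}).
\]
The sum of the differences over all $k\ge0$ is the left side of \eqref{eq_width}. Therefore $\bigcap_k\fa^{(k)}$ has codimension at most $\eta$ in $\fa$.

Let $a$ belong to this intersection. Its projection to each $A^{\le k}$ lies in $\fa$. Taking differences, so does each of its homogeneous components for the grading by $|I\cap J|$. Thus $g_Ja\in\fa$, that is, $a\in g_J\fa$. We conclude that $\fa\cap g_J\fa$ has codimension at most $\eta$ in $\fa$, which proves the lemma.
\end{proof}

\subsection{Rounding to a monomial ideal}

A subspace that is uniformly almost invariant under a group is close to an invariant subspace. This principle is due to Wagner \cite{Wag98} and was made effective by Kazhdan and Polishchuk \cite{KP21}. We need a linear bound. It comes from minimizing a submodular function, an idea for which we claim no novelty.

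\begin{lemma}\label{lem_round}
There is an ideal $U\subset A$, spanned by monomials, with $\dist(U,\fa)\le2\eta$.
\end{lemma}

\begin{proof}
For a subspace $U\subset A$, let
\[
\varphi(U):=2^{-n}\sum_{J\subset[n]}\dist(U,g_J\fa).
\]
Any subspaces $U_1,U_2,W$ satisfy
\[
\dim\big((U_1+U_2)\cap W\big)+\dim(U_1\cap U_2\cap W)\ge\dim(U_1\cap W)+\dim(U_2\cap W).
\]
Hence $\varphi(U_1+U_2)+\varphi(U_1\cap U_2)\le\varphi(U_1)+\varphi(U_2)$. The function $\varphi$ takes finitely many values, so it has minimizers. By the last inequality, the minimizers are closed under intersection. Let $U$ be the unique smallest one.

Any invertible linear map that preserves $\varphi$ must preserve $U$. The maps $g_J$ preserve $\varphi$, since they permute the terms of the sum. Distinct monomials span distinct characters of the group $(\mathbb Z/2)^n$, so $U$ is spanned by monomials. Multiplication by $1+x_i$ is invertible, and it fixes each ideal $g_J\fa$. It therefore preserves $\varphi$, and so $U$ is an ideal.

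By invariance, $\dist(U,g_J\fa)=\dist(U,\fa)$ for every $J$. Using Lemma~\ref{lem_invariant}, we obtain
\[
\dist(U,\fa)=\varphi(U)\le\varphi(\fa)\le2\eta.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

Let $U$ be given by Lemma~\ref{lem_round}. Exchanging $S$ and $S'$ shows that $\eta'\geq0$ and gives a monomial ideal $U'$ with $\dist(U',\fb)\le2\eta'$. Let $\cU$ and $\cU'$ be the corresponding upper sets.

Dimensions of subspaces differ by at most their distance. The left side of Theorem~\ref{thm_separator}(1) is therefore at most $2\eta+2\eta'$. This is at most $2|\partial S|$, by \eqref{eq_budget} and $\delta\geq0$.

For (2), we have
\begin{align*}
|\cU\cap\cU'|=\dim(U\cap U')&\le\dim(\fa\cap\fb)+\dim\frac{U}{U\cap\fa}+\dim\frac{U'}{U'\cap\fb},\\
|\Delta\smallsetminus(\cU\cup\cU')|=\codim(U+U')&\le\codim(\fa+\fb)+\dim\frac{\fa}{U\cap\fa}+\dim\frac{\fb}{U'\cap\fb}.
\end{align*}
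By Lemma~\ref{lem_complement}, the two right sides add up to at most
\[
2\delta+\dist(U,\fa)+\dist(U',\fb)\le2(\delta+\eta+\eta')=2|\partial S|.
\]
Theorem~\ref{thm_separator} is proved.\qed

\begin{remark}\label{rem_density}
Suppose that all members of $\Delta$ have size at most $d$. The number of edges inside $S$ is $\deg A-\sum_im_i(S')$. Since $\eta'\ge0$, this is at most $\deg A-\deg\fb\le d\dim(A/\fb)=d|S|$. We recover, for ample sets, the density bound of Haussler, Littlestone and Warmuth \cite{HLW94}. Counting edges one direction at a time, as in \eqref{eq_marginals}, is an algebraic form of the shifting proof of that bound \cite{Hau95}.
\end{remark}

\section{Proof that matroidal ample sets expand}\label{sec_proof_matroid}

This section proves Theorem~\ref{thm_matroid}, and with it Theorem~\ref{thm_main}. For a function $f$ on the vertices of a graph, let
\[
Q(f):=\sum_{\text{edges }uv}(f(u)-f(v))^2=\langle f,Lf\rangle,
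\]
where $L$ is the Laplacian. The next proposition can be deduced from the theory of log-concave polynomials \cite{ALOV24}. To keep the paper self-contained, we give a direct proof by the discrete Bochner method of \cite{BCDP06}.

\begin{proposition}\label{prop_gap}
Let $\Delta$ be the family of independent sets of a matroid. Every nonzero eigenvalue of the Laplacian of its Hasse diagram is at least $1$. Consequently, every $\cU\subset\Delta$ satisfies
\[
|\partial\cU|\ge\frac{|\cU|\,|\Delta\smallsetminus\cU|}{|\Delta|}.
\]
\end{proposition}

\begin{proof}
Write $I+i$ and $I-i$ for adding and removing an element. Let $\ext(I)$ be the set of $i\notin I$ with $I+i\in\Delta$. Given $f\colon\Delta\to\R$, put $\omega(I,i)=f(I+i)-f(I)$ for $i\in\ext(I)$, and
\[
u(I):=\sum_{i\in\ext(I)}\omega(I,i),\qquad v(I):=\sum_{i\in I}\omega(I-i,i).
\]
Then $Lf=v-u$.

A \emph{square} is a pair $(I,\{i,j\})$ with $i,j\notin I$ distinct and $I+i+j\in\Delta$. For a square, set
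\[
a=\omega(I,i),\qquad b=\omega(I,j),\qquad a'=\omega(I+j,i),\qquad b'=\omega(I+i,j).
\]
We have $a+b'=b+a'$, and so $a-a'=b-b'$.

Two distinct elements of $\ext(I)$ fail to form a square with $I$ exactly when they are parallel in the contraction by $I$. Parallelism is an equivalence relation. The terms of $u(I)^2$ that do not come from squares therefore add up to
\[
\sum_{P}\Big(\sum_{i\in P}\omega(I,i)\Big)^2\ge0,
\]
where $P$ runs over the parallel classes. Summing over $I\in\Delta$, we find
\begin{align*}
\sum_Iu(I)^2&\ge2\sum_{\text{squares}}ab,\\
\sum_Iv(I)^2&=Q(f)+2\sum_{\text{squares}}a'b',\\
\sum_Iu(I)v(I)&=\sum_{\text{squares}}(ab'+a'b).
\end{align*}
It follows that
\[
\|Lf\|^2\ge Q(f)+2\sum_{\text{squares}}(a-a')(b-b')\ge Q(f).
\]
Taking $f$ to be an eigenvector shows that each eigenvalue satisfies $\lambda^2\ge\lambda$. The Hasse diagram is connected, so $Q(f)\ge\|f\|^2$ whenever $f$ has mean zero. Apply this to the indicator function of $\cU$ minus its mean.
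\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_matroid}]
Let $N=|T|=|\Delta|$ and $\psi(s)=s(N-s)/N$. Take $\cU,\cU'$ from Theorem~\ref{thm_separator}, and let $Z$ consist of the members of $\Delta$ lying in both or in neither.

An edge of the Hasse diagram that leaves $\cU$ joins some $I\notin\cU$ to some $I+i\in\cU$. If $I\notin\cU'$, then $I\in Z$. If $I\in\cU'$, then $I+i\in\cU\cap\cU'\subset Z$. So every such edge meets $Z$. All degrees are at most $n$, and Proposition~\ref{prop_gap} gives
\[
\psi(|\cU|)\le|\partial\cU|\le n|Z|\le2n|\partial S|.
\]
The function $\psi$ is $1$-Lipschitz on $[0,N]$, and $|\cU|$ differs from $|S|$ by at most $2|\partial S|$. Hence $\psi(|S|)\le(2n+2)|\partial S|$.
\end{proof}

\section{Geometric and probabilistic corollaries}\label{sec_corollaries}

We now derive the four consequences listed in the introduction.

\subsection{The face poset}

\begin{corollary}
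The Hasse diagram of the face poset of a simple arrangement of $n$ hyperplanes has edge expansion at least $1/(8n+4)$.
\end{corollary}

\begin{proof}
Replace each $H_i$ by the two hyperplanes $\alpha_i=\pm\varepsilon$, and call the result $\cA_\varepsilon$. We use the fact that the right-hand sides for which a system of weak linear inequalities is feasible form a closed set. It implies that, for small $\varepsilon$, hyperplanes of $\cA_\varepsilon$ can meet only if they come from distinct hyperplanes of $\cA$ that meet. So $\cA_\varepsilon$ is simple.

For $\sigma\in\{+,0,-\}^n$, let $P_\sigma$ be defined by $\alpha_i>\varepsilon$, $|\alpha_i|<\varepsilon$ or $\alpha_i<-\varepsilon$, according to $\sigma_i$. If $\sigma$ is the sign vector of a face, then $P_\sigma\neq\varnothing$ for small $\varepsilon$. Conversely, suppose that $P_\sigma\ne\varnothing$ for arbitrarily small $\varepsilon$. Then the corresponding system with $\alpha_i\ge0$, $\alpha_i=0$ or $\alpha_i\le0$ has a solution. The $\alpha_i$ that vanish there have independent normals, so a nearby point has sign vector exactly $\sigma$.

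Thus, for small $\varepsilon$, the regions of $\cA_\varepsilon$ correspond to the faces of $\cA$. Two of them are adjacent when their sign vectors differ in one coordinate, in which one of them is $0$. For a simple arrangement, this is the cover relation of the face poset. Apply Theorem~\ref{thm_main} to the $2n$ hyperplanes of $\cA_\varepsilon$.
\end{proof}

\subsection{The random walk on regions}

The \emph{flip walk} moves as follows. From a region $R$, it picks $i\in[n]$ uniformly. If $H_i$ contains a facet of $R$, it crosses that facet with probability $1/2$. In all other cases it stays at $R$. The stationary distribution is uniform.

\begin{corollary}
Let $\cA$ be a simple arrangement of $n$ hyperplanes in $\R^d$. The smallest nonzero eigenvalue of the Laplacian of $G(\cA)$ is at least
\[
\frac1{144\,d\,(n+1)^2}.
\]
From any starting region, the flip walk is within total variation distance $\varepsilon$ of uniform after
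\[
\Big\lceil 288\,d\,n(n+1)^2\big(d\log(n+1)+\log\varepsilon^{-1}\big)\Big\rceil
\]
steps.
\end{corollary}

\begin{proof}
Put $h=1/(4n+4)$. Let $f\ge0$ be supported on at most half of the regions. Apply Theorem~\ref{thm_main} and Remark~\ref{rem_density} to the sets $\{f^2>s\}$, and integrate over $s>0$. This gives
\[
\sum_{\text{edges }uv}|f(u)^2-f(v)^2|\ge h\|f\|^2,
\qquad
\sum_{\text{edges }uv}\min(f(u),f(v))^2\le d\|f\|^2.
\]
For $p,q\ge0$ we have $|p^2-q^2|=2\min(p,q)|p-q|+(p-q)^2$. By the Cauchy--Schwarz inequality,
\[
h\|f\|^2\le2\|f\|\sqrt{d\,Q(f)}+Q(f).
\]
Since $h\le1$, this forces $Q(f)\ge h^2\|f\|^2/(9d)$.

For an arbitrary function, subtract a median and apply this bound to the positive and negative parts. The sum of their energies $Q$ is at most the energy of the function, and the first assertion follows.

The flip walk has transition matrix $\mathrm{Id}-L/(2n)$, whose eigenvalues are nonnegative. There are at most $(n+1)^d$ regions. The second assertion is now the standard bound on the mixing time in terms of the spectral gap \cite[Chapter 12]{LP17}.
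\end{proof}

For fixed $d$, the order $n^{-2}$ of the eigenvalue is optimal, by the example following Theorem~\ref{thm_main}.

\subsection{Small sets in general position}

In general position, small sets expand as they do in the $d$-dimensional grid; compare \cite{Mar26}.

\begin{corollary}
Let $\cA$ be an arrangement in general position in $\R^d$, where $d\ge2$. Every set $S$ containing at most half of the regions satisfies
\[
|\partial S|\ge\frac{|S|^{1-1/d}}{14\,d^3}.
\]
\end{corollary}

\begin{proof}
Here $\Delta$ consists of all subsets of $[n]$ of size at most $d$. With the notation of Section~\ref{sec_proof_separator}, put $p_k=\dim\fa_k$ and $q_k=\dim(A/\fb)_k$. Both sequences sum to $|S|$. By \eqref{eq_budget},
\begin{equation}\label{eq_small}
\sum_k(d-k)q_k-\sum_k(d-k)p_k=\delta\le|\partial S|.
\end{equation}

The lexicographically leading monomials of a graded ideal of $A$ form an upper set. So the $p_k$ count the members of each size in an upper set. Likewise, the $q_k$ count the members of each size in a family that is closed under taking subsets.

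Double counting in the upper set gives $(n-k)p_k\le(k+1)p_{k+1}$ for $k<d$. Since $n-d+1\ge(n+1)/(d+1)$, Theorem~\ref{thm_main} yields
\[
\sum_k(d-k)p_k\le\frac{d^2|S|}{n-d+1}\le4d^2(d+1)|\partial S|.
\]
By \eqref{eq_small}, the integer $m:=\sum_{k<d}q_k$ is at most $(1+4d^2(d+1))|\partial S|\le7d^3|\partial S|$.

Write the $d$-sets counted by $q_d$ as increasing tuples. Each of the $d$ projections that forget one entry has at most $q_{d-1}$ values. The Loomis--Whitney inequality \cite{LW49} then gives $q_d^{\,d-1}\le q_{d-1}^{\,d}$. Hence
\[
|S|=m+q_d\le2m^{d/(d-1)},
\]
and so $|S|^{1-1/d}\le2m\le14d^3|\partial S|$.
\end{proof}

\subsection{Cubical zonotopes}

A \emph{cubical zonotope} in $\R^d$ is a Minkowski sum of $n\ge d$ segments, any $d$ of which have independent directions. Its graph is the graph of regions of the linear hyperplanes orthogonal to the segments.

\begin{corollary}
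The graph of a cubical zonotope with $n$ generators and dimension $d\ge2$ has edge expansion at least $1/(4n^2)$.
\end{corollary}

\begin{proof}
Let $N$ be the number of regions. All degrees are at least $2$, so there are at least $N$ facets. Hence some $H_i$ contains at least $N/n$ facets. The regions on the two sides of $H_i$ are those of the arrangements induced on $\alpha_i=1$ and on $\alpha_i=-1$. Both are simple arrangements of $n-1$ hyperplanes.

Let $|S|\le N/2$, and color the regions according to membership in $S$. Choose a majority color on each side of $H_i$. By Theorem~\ref{thm_main}, at most $4n|\partial S|$ regions in all differ from the majority color of their side.

If the two majority colors agree, then $|S|\le4n|\partial S|$. If they differ, then each facet in $H_i$ either belongs to $\partial S$ or borders a minority region. Each region borders at most one facet in $H_i$, so $N/n\le(4n+1)|\partial S|$. In both cases $|S|\le4n^2|\partial S|$.
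\end{proof}

\section{Proof that the Shi and Catalan arrangements expand}\label{sec_shi}

This section proves Theorem~\ref{thm_shi}. We compare the graph of regions with the dual graph of a triangulated convex polytope. The use of convexity follows Karzanov and Khachiyan \cite{KK91}.

\subsection{Two comparison lemmas}

We use the following isoperimetric inequality \cite{DF91}. If a convex body of diameter at most $\rho$ is divided into two polyhedral parts, then the area of their interface is at least $2/\rho$ times the smaller of the two volumes.

\begin{lemma}\label{lem_convex}
Let a convex polytope of dimension $m$ and diameter at most $\rho$ be triangulated into at least two simplices. Suppose that the simplices have equal volume and that all their heights are at least $1/\sqrt2$. Then the dual graph of the triangulation has expansion at least $\sqrt2/(m\rho)$.
\end{lemma}

\begin{proof}
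Each facet of a simplex has area at most $\sqrt2\,m$ times the volume of the simplex. Apply the isoperimetric inequality to a union of simplices and its complement.
\end{proof}

\begin{lemma}\label{lem_compare}
Let $\cA$ be the Shi or Catalan arrangement in $\R^\ell$. Let $G'$ be a graph on its regions with maximum degree at most $3\ell$. Suppose that for each edge $RR'$ of $G'$ there are indices $i\neq j$ such that every hyperplane separating $R$ from $R'$ involves $x_i$ or $x_j$. Then
\[
h(G(\cA))\ge \frac{h(G')}{6\ell^9}.
\]
\end{lemma}

\begin{proof}
Let $RR'$ be an edge of $G'$ with $R\in S$ and $R'\notin S$. A generic segment from $R$ to $R'$ crosses some facet $F\in\partial S$. It crosses only hyperplanes that separate $R$ from $R'$. We bound the number of edges $RR'$ that lead to a given $F$.

There are at most $\ell^2/2$ choices for $\{i,j\}$. The facet $F$ then determines the side of $R$ for all hyperplanes that involve neither $x_i$ nor $x_j$. In particular, it determines the order of the other coordinates. The region $R$ is now determined by two further pieces of data, read off at a generic point of $R$:
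\begin{itemize}
\item the ranks of $x_i,\,x_i\pm1,\,x_j,\,x_j\pm1$ among the other coordinates, with at most $\ell^6$ choices;
\item the position of $x_i-x_j$ relative to $-1,0,1$, with at most $4$ choices.
\end{itemize}
Finally, there are at most $3\ell$ choices for $R'$. The product of these bounds is $6\ell^9$.
\end{proof}

\subsection{The Catalan arrangement}

A Catalan region determines the permutation $\pi$ with $x_{\pi(1)}<\dots<x_{\pi(\ell)}$. It also determines the order of the $2\ell$ numbers $u_k=x_{\pi(k)}$ and $v_k=x_{\pi(k)}+1$. This gives a bijection from the regions to pairs consisting of a permutation and a linear extension of the poset
\[
u_1<\dots<u_\ell,\qquad v_1<\dots<v_\ell,\qquad u_k<v_k\quad(k\in[\ell]);
\]
see \cite[Lecture 5]{Sta07}. Such pairs are the linear extensions of the poset $P$ obtained by placing an $\ell$-element antichain below this poset.

Let $G'$ join two linear extensions of $P$ when they differ by an adjacent transposition. Its degrees are less than $3\ell$. Such a transposition either exchanges two coordinates, or reverses a single comparison between some $x_i$ and some $x_j+1$. So $G'$ satisfies the hypothesis of Lemma~\ref{lem_compare}.

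The graph $G'$ is the dual graph of the standard triangulation of the order polytope of $P$. This polytope lies in $[0,1]^{3\ell}$, and the simplices are congruent, with heights $1$ and $1/\sqrt2$. Lemma~\ref{lem_convex} gives
\[
h(G')\ge\frac{\sqrt2}{(3\ell)^{3/2}}\ge\frac1{4\ell^{3/2}}.
\]
By Lemma~\ref{lem_compare}, $h(G(\cA))\ge1/(24\ell^{12})$.

\subsection{The Shi arrangement}

We work in the subspace $\sum_ix_i=0$. The \emph{alcoves} are the regions cut out by all the hyperplanes $x_i-x_j\in\mathbb Z$. The affine symmetric group acts simply transitively on them. It is generated by the reflections in the $\ell$ walls of the alcove
\[
C=\{x_1>\dots>x_\ell>x_1-1\}.
\]

We use a theorem of Shi \cite[Sections 7--8]{Shi87}. Each Shi region $R$ contains a unique alcove $w_RC$ for which $w_R$ has minimum length. Moreover, the closures of the alcoves $w_R^{-1}C$ triangulate the simplex
\[
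D=\{x: x_i-x_{i+1}\ge-1\text{ for }i<\ell,\ \ x_1-x_\ell\le2\}.
\]

Let $G'$ be the dual graph of this triangulation, viewed as a graph on the regions. Its degrees are at most $\ell$. If $R$ and $R'$ are adjacent in $G'$, then $w_{R'}=sw_R$ for one of the generating reflections $s$. The reflection $s$ changes only two coordinates of a point. So $G'$ satisfies the hypothesis of Lemma~\ref{lem_compare}.

All heights of an alcove equal $1/\sqrt2$, and its diameter is at most $\sqrt\ell/2$. The simplex $D$ is a translate of $(\ell+1)\overline C$. Lemma~\ref{lem_convex} gives
\[
h(G')\ge\frac{2\sqrt2}{(\ell^2-1)\sqrt\ell}\ge\frac2{\ell^{5/2}}.
\]
By Lemma~\ref{lem_compare}, $h(G(\cA))\ge1/(3\ell^{12})$. This completes the proof of Theorem~\ref{thm_shi}.\qed

\section{Conclusions and questions}

Theorem~\ref{thm_main} determines the worst-case expansion of simple arrangements of $n$ hyperplanes up to a constant factor. We end with some questions that it leaves open.

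\subsection{Structure of the faces}

Our proof bounds every cut, but it does not produce paths between regions. By the duality between cuts and multicommodity flows, routings of low congestion must exist, and it would be interesting to construct one explicitly. We also do not know whether the factor $d$ in our eigenvalue bound is needed. Finally, our results concern the face poset as a graph. They do not address the product on faces, about which \cite{BD98} and \cite{Lev20} also ask.

\subsection{Other hyperplane arrangements}

Example~\ref{ex_bottleneck} and Theorem~\ref{thm_shi} show that arrangements that are not simple can behave in either way. Which of them have inverse polynomial expansion? Is the expansion determined, up to polynomial factors, by the intersection poset? The Linial arrangement and the other truncated affine arrangements of \cite{PS00} are natural test cases.

The filtration of Section~\ref{sec_proof_separator} is defined for every real arrangement. In general, however, the graded algebra has relations that are not monomial, and the sign changes $g_J$ no longer act on it. A replacement for this symmetry seems to be the missing ingredient.

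\end{document}
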